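\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\re}{Re}
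\newcommand{\mat}[4]{\begin{bmatrix}#1&#2\\#3&#4\end{bmatrix}}
\newcommand{\smat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\title{Uneven Shalika models over local division algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that uneven Shalika models of $\GL_{n+m}(D)$ are multiplicity-free for every central division algebra $D$ over every local field, for all $n\le m$ and all twisting characters. Naor proved this when $D$ is a non-Archimedean field. Along the way we show that, over an Archimedean field, the product of an irreducible representation and a character has multiplicity-free socle. We also disprove the conjecture of Aizenbud, Gourevitch and Sayag on twisted parabolic induction of Gelfand pairs, in the form stated by Naor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
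Let $\psi$ be a character of a subgroup $H$ of $G$. One calls $(G,H,\psi)$ a \emph{twisted Gelfand pair} if $\dim\Hom_H(\pi,\psi)\le1$ for all irreducible representations $\pi$ of $G$. Such a $\pi$ then has at most one realization inside $\Ind_H^G\psi$.

The Shalika subgroup of $\GL_{2n}$ is a basic example. Naor \cite{Naor} introduced an uneven version $H_{n,m}<\GL_{n+m}$ and proved the Gelfand property over finite and non-Archimedean local fields. His proof compares each double coset with its transpose. This is not enough over an Archimedean field, where distributions can have derivatives transversal to a coset. Over a division algebra of index greater than two there is no transpose at all. We overcome both difficulties.

Naor relates his theorem to the following conjecture \cite[Conjecture 1]{Naor}.

\begin{conjecture}[Aizenbud--Gourevitch--Sayag]\label{con}
Let $P=LU$ be a parabolic subgroup of a reductive group $G$, let $H_0<L$, and let $\psi$ be a character of $H_0U$ which is generic on $U$. The twisted Gelfand property of $(L,H_0,\psi|_{H_0})$ implies that of $(G,H_0U,\psi)$.
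\end{conjecture}

We take ``generic'' to mean that the algebraic $L$-orbit of $\psi|_U$ is open in the dual of $U/[U,U]$. This is the sense in which the uneven Shalika character is generic for the parabolic subgroup of type $(n,m)$.

\subsection{Main results}

\subsubsection{\textsc{Uneven Shalika models}}
Let $F$ be a local field, $D$ a finite-dimensional central division algebra over $F$, and $G_k=\GL_k(D)$. For $n\le m$ put
\[
H_{n,m}=\left\{\begin{bmatrix}p&q&*\\&p&*\\&&h\end{bmatrix}\ \middle|\ p\in G_n,\ q\in\Mat_n(D),\ h\in G_{m-n}\right\}<G_{n+m}.
\]
Fix a non-trivial unitary character $\psi_0$ of $F$. Let $\omega,\chi$ be arbitrary characters of $F^\times$, viewed as characters of each $G_k$ through the reduced norm. Writing $\tr$ for the reduced trace, let $\psi$ be the character of $H_{n,m}$ whose value on the displayed matrix is
\[
\psi_0(\tr(p^{-1}q))\,\omega(p)\,\chi(h).
\]

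\begin{introtheorem}\label{thm:main}
For every $F$, $D$, $n\le m$, $\omega$ and $\chi$, and every $\pi\in\Irr(G_{n+m})$,
\[
\dim\Hom_{H_{n,m}}(\pi,\psi)\le1.
\]
\end{introtheorem}

The field $F$ may be Archimedean or of any characteristic. In the Archimedean case representations are Casselman--Wallach and linear maps are continuous.

\subsubsection{\textsc{Products with a character}}
Write $\times$ for normalized parabolic induction. The next theorem is the Archimedean counterpart of the second Gelfand pair in \cite{Naor}.

\begin{introtheorem}\label{thm:prod}
Let $F$ be Archimedean, $\sigma\in\Irr(G_n)$, and $\chi$ a character of $G_r$. Then $\dim\Hom_{G_{n+r}}(\pi,\sigma\times\chi)\le1$ for every $\pi\in\Irr(G_{n+r})$.
\end{introtheorem}

\subsubsection{\textsc{Twisted parabolic induction}}

\begin{introtheorem}\label{thm:false}
Conjecture \ref{con} is false over every finite or local field $F$. More precisely:
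\begin{enumerate}[(i)]
\item There is a counterexample with $G=\GL_4(F)$ and $U$ abelian.
\item If $\operatorname{char}F\ne2$, there is a counterexample with $G=\Sp_8(F)$ in which $H_0$ is the full stabilizer of $\psi|_U$ in $L$ and $\psi|_{H_0}=1$.
\end{enumerate}
\end{introtheorem}

We do not decide the narrower version of the conjecture in which $P$ is required to be the Jacobson--Morozov parabolic subgroup attached to $\psi|_U$.

\subsection{Related work}

\subsubsection{\textsc{Shalika models}}
For $n=m$ and $D=F$, uniqueness is due to Jacquet and Rallis \cite{JR}, to Aizenbud, Gourevitch and Jacquet \cite{AGJ} in the Archimedean case, and to Chen and Sun \cite{CS} for general $\omega$. The direct approach through double cosets was begun by Nien \cite{Nien} and completed in \cite{Naor}. Over finite fields, Shi and Wang \cite{SW} give a multiplicity formula.

For $n=m$ and $D\neq F$, special cases were treated in \cite{PR,BW}. Anandavardhanan, Lu, Matringe, S\'echerre and Yang \cite{ALMSY} proved uniqueness for all $D$ when $F$ is $p$-adic and $\omega=1$.

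Recently Li, Lu and Xiao \cite{LLX} and Li and Xiao \cite{LX} proved the uniqueness of linear periods for $G_n\times G_m$ and all characters, when $\operatorname{char}F=0$ and $D$ has index at most two. They also describe partial results of Lu over division algebras. For $n=m$ there is a standard passage from linear periods to Shalika functionals, so we claim no novelty for $n=m$ in their setting. For $m>n$ we know of no such passage.

As far as we know, Theorem \ref{thm:main} is new for $m>n$ whenever $F$ is Archimedean or $D\ne F$. It is also new for $n=m$ and general $\omega$ when $D$ has index greater than two. Our proof does not use Naor's theorem, and reproves it for local fields.

\subsubsection{\textsc{Products with a character}}
For non-Archimedean $F$, the socle of $\sigma\times\chi$ is irreducible; see Lapid and M\'inguez \cite{LM}. We use this result. For $r=1$ and $D=F$, Theorem \ref{thm:prod} follows from \cite{AG,SZ2}.

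\subsubsection{\textsc{Methods}}
Direct sums of representatives, and the passage to the top left $2n\times2n$ block, come from \cite{Naor}. The use of inversion in place of transposition goes back to \cite{JR}. We obtain self-duality from standard modules, as in \cite{Gur,ALMSY}. For $D=F$, computations of the type of Lemma \ref{lem:mackey} appear in \cite{Mat,HV}. The use of the Casimir operator follows \cite{Sha,JSZ}. Pairs of square-zero operators were classified by Ringel \cite{Rin}, although we do not need the classification. A reduction to invertible matrices through a pencil also appears in \cite{LLX}.

\subsection{Structure of this paper}
Section \ref{sec:pre} collects the general tools. Section \ref{sec:main} begins with a normal form for admissible double cosets and reduces Theorem \ref{thm:main} to three special cases. The normal form is proved in Subsection \ref{sec:geom}. Subsections \ref{sec:transpose}--\ref{sec:prod} treat the cases in which we use a transpose, and prove Theorem \ref{thm:prod}. Subsections \ref{sec:even} and \ref{sec:iwahori} treat non-Archimedean division algebras. Theorem \ref{thm:false} is proved in Section \ref{sec:false}.

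\section{Preliminaries}\label{sec:pre}

\subsection{Notations}
\begin{itemize}
\item We write $r=m-n$ and $M_k=\Mat_k(D)$. Matrices act on the right $D$-vector space $D^k$. The contragredient of $\pi$ is $\widetilde\pi$.
\item In $M_{2n}$, with blocks of size $n$, put $e=\smat0100$ and $\bar e=\smat0010$. The centralizer $\mathfrak s$ of $e$ consists of the matrices $\phi=\smat pq0p$. Put $\lambda(\phi)=\tr q=\tr(\bar e\phi)$.
\item The Shalika group is $S=S_n=\mathfrak s^\times=H_{n,n}$. The map $\Lambda(\smat pq0p)=\tr(p^{-1}q)$ is a homomorphism $S\to F$ with differential $\lambda$. Put $d(p)=\diag(p,p)$.
\item For $x\in M_{2a}$ and $x'\in M_{2b}$, we form $x\oplus x'\in M_{2(a+b)}$ by taking the direct sum in each of the four blocks.
\item If $D=F$, then $x^*$ is the transpose of $x$. If $D=\mathbb H$, it is the conjugate transpose. In both cases $x^*$ is conjugate to $x$, since this holds over $\overline F$ and $F$ is infinite.
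\item For non-Archimedean $F$, $\Jac_{a,b}$ is the normalized Jacquet functor of the standard parabolic subgroup $P_{a,b}$.
\end{itemize}

\subsection{The Gelfand--Kazhdan criterion}\label{sec:GK}
In this subsection $G$ is a product of groups $G_k$, $H$ is an algebraic subgroup with a character $\psi$, and $\tau$ is an algebraic anti-involution of $G$. Let $\kappa$ be a character of $G$ with $\kappa\circ\tau=\kappa^{-1}$. If $F$ is Archimedean we take $\kappa=1$. Put
\[
H'=\tau(H),\qquad\psi'=\kappa\cdot(\psi\circ\tau),\qquad\pi^\tau(g)=\pi(\tau(g)^{-1}).
\]
A generalized function $T$ on $G$ is \emph{equivariant} if $T(h'gh)=\psi'(h')\psi(h)T(g)$ for $h'\in H'$ and $h\in H$. The involution $T^\sharp=\kappa\cdot(T\circ\tau)$ preserves equivariance.

\begin{theorem}\label{thm:GK}
Suppose that $T^\sharp=T$ for every equivariant $T$. If $F$ is Archimedean, suppose this only for eigenvectors of the bi-invariant differential operators. Then for $\pi\in\Irr(G)$,
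\[
\dim\Hom_{H'}(\pi,\psi')\cdot\dim\Hom_H(\widetilde\pi,\psi^{-1})\le1.
\]
If $F$ is non-Archimedean and equality holds, then $\pi\cong\kappa\otimes\widetilde\pi^{\,\tau}$.
\end{theorem}

\begin{proof}
The Archimedean case is \cite[Theorem 2.3]{SZ1}. In the other case we repeat the argument of \cite{GK} to account for $\kappa$. Let $\ell,\ell'$ be non-zero elements of the two spaces. Then $T(f)=\ell(\pi(f)\ell')$ is equivariant. By irreducibility, the left and right kernels of the form $T(f_1*f_2)$ on $C_c^\infty(G)$ are
\[
\{f\mid\ell\circ\pi(f)=0\}\quad\text{and}\quad\{f\mid\pi(f)\ell'=0\}.
\]
They are exchanged by the anti-involution $f^\flat=(\kappa f)\circ\tau$. So the first is independent of $\ell$ and the second is independent of $\ell'$. By Schur's lemma, $\ell$ and $\ell'$ are unique up to scalars. The map $\pi(f)\ell'\mapsto\ell\circ\pi(f^\flat)$ is the required isomorphism.
\end{proof}

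\begin{cor}\label{cor:GK}
Let $F$ be Archimedean or $D=F$. Suppose that $\kappa=1$ and $\tau(g)=ag^*a^{-1}$ for some $a\in G$. Under the hypothesis of Theorem \ref{thm:GK}, $(G,H,\psi^{-1})$ is a twisted Gelfand pair.
\end{cor}

\begin{proof}
We have $\pi^\tau\cong\widetilde\pi$. This is proved in \cite{GK} for non-Archimedean $F$, and otherwise holds because characters are locally integrable class functions. Hence the two factors in Theorem \ref{thm:GK} are equal.
\end{proof}

\begin{lemma}\label{lem:orbits}
Let $F$ be non-Archimedean. Suppose that for each coset in $H'\backslash G/H$ there are a representative $g$ and elements $h'\in H'$, $h\in H$ such that one of the following holds:
\begin{enumerate}[(a)]
\item $h'gh=g$ and $\psi'(h')\psi(h)\notin\mathbb R_{>0}$;
\item $h'gh=\tau(g)$ and $\kappa(g)\psi'(h')\psi(h)=1$.
\end{enumerate}
Then $T^\sharp=T$ for every equivariant $T$.
\end{lemma}

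\begin{proof}
Equivariance together with $T^\sharp=-T$ is invariance under an action of $(H'\times H)\rtimes\mathbb Z/2$ on the trivial line bundle over $G$. By assumption, each stabilizer contains an element acting on the fibre by a scalar outside $\mathbb R_{>0}$. Modular characters are positive, so no orbit carries an invariant distribution. By \cite[6.9 and 6.15]{BZ1}, neither does $G$. Apply this to $T-T^\sharp$.
\end{proof}

\subsection{Transversal symbols}\label{sec:symbols}
We need an Archimedean substitute for Lemma \ref{lem:orbits}. We use standard facts on semi-algebraic sets \cite{BCR}, including the existence of semi-algebraic sections and their generic smoothness.

Let a real algebraic group $\Gamma$ act linearly on a real vector space, let $X$ be an invariant Zariski open subset, and let $\theta$ be a character of $\Gamma$. Let $T\ne0$ be a generalized function on $X$ with $T(\gamma x)=\theta(\gamma)T(x)$. Let $Z$ be the set of non-singular points of top dimension in the real Zariski closure of $\supp T$ in $X$. It is an invariant submanifold, open in that closure. Let $N$ be its normal bundle.

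Call a set \emph{negligible} if it lies in a semi-algebraic set of dimension less than $\dim Z$. Then $\supp T\setminus Z$ is negligible. However, $\supp T$ is not, since Zariski closure preserves the dimension of a semi-algebraic set.

\begin{lemma}\label{lem:symbol}
Let $\Sigma\subset\Gamma$ be semi-algebraic.
\begin{enumerate}[(i)]
\item Suppose that each $\gamma\in\Sigma$ is unipotent and has $\theta(\gamma)\ne1$. Then the points of $\supp T$ fixed by some element of $\Sigma$ form a negligible set.
\item Suppose that $\theta=-1$ on $\Sigma$. Then the points of the conormal bundle $N^*$ fixed by some element of $\Sigma$ are not dense in $N^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take local coordinates $(u,v)$ with $Z=\{v=0\}$. Locally $T=\sum_{|\alpha|\le k}T_\alpha(u)\partial^\alpha\delta(v)$. The set $Z_k\subset Z$ of points near which a given $k$ suffices is open and invariant. On $Z_k$, the terms with $|\alpha|=k$ define a $\theta$-equivariant generalized section $\sigma_k$ of $\operatorname{Sym}^kN\otimes|\det N|$. Each $z\in Z\cap\supp T$ lies in $\supp\sigma_k$ for the least $k$ with $z\in Z_k$.

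Consider in general a generalized section $\sigma$ of an equivariant bundle on a $\Gamma$-manifold $Y$, satisfying $\sigma(gy)=\theta(g)g\sigma(y)$ on $\Gamma\times Y$. Let $\gamma$ be a smooth map from an open set $Y_0\subset Y$ to $\Gamma$ with $\gamma(y)y=y$. Pull this identity back by the diffeomorphism $(g,y)\mapsto(g\gamma(y),y)$ of $\Gamma\times Y_0$. The left side does not change, so
\begin{equation}\label{eq:gauge}
\bigl(\theta(\gamma(y))\gamma(y)-1\bigr)\sigma(y)=0\quad\text{on }Y_0.
\end{equation}

(i) After removing a negligible set, the points of $Z$ fixed by some element of $\Sigma$ form an open set $Y_0\subset Z$ on which such an element can be chosen smoothly. The operator in \eqref{eq:gauge} is then invertible. So every $\sigma_k$ vanishes on $Y_0\cap Z_k$, and $Y_0$ misses $\supp T$.

(ii) Otherwise such an element can be chosen smoothly on a dense open semi-algebraic set $Y_0\subset N^*$. View $\sigma_k$ as a generalized section of $|\det N|$ on $N^*|_{Z_k}$, polynomial along the fibres. The operator in \eqref{eq:gauge} is a negative scalar, so this section vanishes on $Y_0$. Being polynomial along the fibres, it vanishes over the projection of $Y_0$ to $Z$. The complement of this projection is negligible. Hence so is $\supp T$, a contradiction.
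\end{proof}

We also use that pullback of generalized functions by a surjective submersion is injective. If the fibres are the orbits of a Lie group, its image is the space of invariant generalized functions (see \cite[\S3]{JSZ}).

\subsection{Shalika functionals and parabolic induction}
Let $F$ be non-Archimedean. For a smooth representation $\pi$ of $G_{2n}$ put $\Sh(\pi)=\Hom_{S_n}(\pi,\psi)$. In odd degree put $\Sh(\pi)=0$. Write $\pi^\dagger=\widetilde\pi\otimes\omega$.

\begin{lemma}\label{lem:mackey}
For smooth representations $\pi_i$ of $G_{k_i}$,
\[
\dim\Sh(\pi_1\times\pi_2)\le\sum_{a,j,b}\dim\Hom_{S_a\times G_j\times S_b}\bigl(\Jac_{2a,j}\pi_1\otimes\Jac_{j,2b}\pi_2,\ \psi\otimes\omega\otimes\psi\bigr),
\]
where $2a+j=k_1$, $j+2b=k_2$, and $G_j$ is embedded diagonally.
\end{lemma}

\begin{proof}
We filter $\pi_1\times\pi_2$ by the $S$-orbits of $k_1$-dimensional subspaces $W$ of $V=D^{2n}=Y\oplus eY$. Let $A$ be the image of $W$ in $V/eV=Y$, and define $B\subset Y$ by $eB=W\cap eV$. The unipotent radical of $S$ is transitive on the subspaces with given $A$ and $B$. So there are finitely many orbits, with representatives
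\[
W=V_1\oplus Y_2\oplus eY_3,\qquad Y=Y_1\oplus Y_2\oplus Y_3\oplus Y_4,\qquad V_i=Y_i\oplus eY_i.
\]
Let $P$ be the stabilizer of $W$ in $G_{2n}$ and $S_W=S\cap P$. As $S$ is unimodular, the orbit contributes at most the dimension of
\begin{equation}\label{eq:orbit}
\Hom_{S_W}\bigl(\delta_P^{1/2}\delta_{S_W}^{-1}(\pi_1\otimes\pi_2),\psi\bigr).
\end{equation}
The elements $1+eq$ with $q\in\End(Y_3)$ act trivially on $W$ and on $V/W$. Hence \eqref{eq:orbit} vanishes unless $Y_3=0$.

Let $Y_3=0$, and let $a,j,b$ be the dimensions of $Y_1,Y_2,Y_4$. Then $S_W$ consists of the elements of $S$ which are block upper triangular for $V_1\oplus V_2\oplus V_4$, with diagonal blocks in $S_a$, $d(G_j)$ and $S_b$. Its image in $\GL(W)\times\GL(V/W)$ is the product of $S_a\times G_j\times S_b$ with the unipotent radical of $P_{2a,j}\times P_{j,2b}$. On $\diag(d(p_1),d(p_2),d(p_4))$, both $\delta_{S_W}$ and $\delta_{P_{2a,j,j,2b}}^{1/2}$ equal $\delta_{P_{a,j,b}}(p_1,p_2,p_4)^2$. So the modular characters cancel, and \eqref{eq:orbit} is the summand in the statement.
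\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{definition}
A matrix $x\in M_{2n}$ is \emph{admissible} if $\psi_0(\Lambda(s))=\psi_0(\Lambda(s'))$ for all unipotent $s,s'\in S$ with $sx=xs'$.
\end{definition}

Admissibility depends only on $SxS$ and passes to direct summands. Put
\[
u(\nu)=\mat10\nu1,\qquad w(b)=\mat0b10.
\]

\begin{prop}[Geometric statement]\label{prop:geom}
Let $x\in M_{2n}$ be admissible. Assume that $x$ is invertible or that $\operatorname{char}F=0$. Then $SxS$ contains a matrix $u(\nu)\oplus w(b)$, where $\nu$ is nilpotent and in Jordan form. Either summand may be absent.
\end{prop}

We will use it to prove the following special cases of Theorem \ref{thm:main}.

\begin{prop}\label{prop:transpose}
Theorem \ref{thm:main} holds if $F$ is Archimedean, and also if $D=F$ has characteristic zero.
\end{prop}

\begin{prop}\label{prop:even}
Let $F$ be non-Archimedean and $\pi\in\Irr(G_{2n})$. If $\Sh(\pi)\ne0$, then $\pi\cong\pi^\dagger$ and $\dim\Sh(\pi)=1$.
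\end{prop}

\begin{prop}\label{prop:iwahori}
Theorem \ref{thm:main} holds if $F$ is non-Archimedean, $\omega$ and $\chi$ are unramified, and $\pi$ has a non-zero Iwahori-fixed vector.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Propositions \ref{prop:transpose}--\ref{prop:iwahori}]
We may assume that $F$ is non-Archimedean and $r>0$. For a representation $\sigma$ of $G_k$, let $J\sigma$ be the space of $G_r$-coinvariants of $\Jac_{k-r,r}\sigma$, with $J\sigma=0$ if $k<r$. After twisting $\pi$ by a character and changing $\omega$, we have to show that $\dim\Sh(J\pi)\le1$.

Let $\mathcal A$ be the set of unramified characters of $D^\times$. If the cuspidal support of an irreducible $\pi_1$ misses $\mathcal A$, then
\begin{equation}\label{eq:J}
J(\pi_1\times\pi_2)\cong\pi_1\times J\pi_2.
\end{equation}
Indeed, in the filtration of the Jacquet module given by the geometric lemma \cite{BZ2}, all the other terms lie in Bernstein components of $G_r$ not containing the trivial representation.

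The sets $\mathcal A$ and $\mathcal A^\dagger=\omega\mathcal A$ are stable under unramified twists. So $\pi=\pi_1\times\pi_2$ with $\pi_i$ irreducible, where the cuspidal support of $\pi_2$ lies in $\mathcal A\cup\mathcal A^\dagger$ and that of $\pi_1$ lies outside it. When Lemma \ref{lem:mackey} is applied to \eqref{eq:J}, the terms with $j>0$ vanish by comparison of cuspidal supports. By Proposition \ref{prop:even},
\[
\dim\Sh(J\pi)\le\dim\Sh(\pi_1)\dim\Sh(J\pi_2)\le\dim\Sh(J\pi_2).
\]
Thus we may assume that $\pi=\pi_2$.

If $\omega$ is unramified, then $\mathcal A^\dagger=\mathcal A$ and $\pi$ has Iwahori-fixed vectors \cite{Bor}. The modular character in the definition of $J$ is unramified, so Proposition \ref{prop:iwahori} applies.

If $\omega$ is ramified, then $\mathcal A$ and $\mathcal A^\dagger$ are disjoint. Write $\pi=\alpha\times\beta$ with $\alpha$ supported in $\mathcal A^\dagger$ and $\beta$ in $\mathcal A$. Then $J\pi=\alpha\times J\beta$. By Proposition \ref{prop:even}, an irreducible representation of positive degree supported in only one of the two sets has no Shalika functional. So only a term with $a=b=0$ can contribute in Lemma \ref{lem:mackey}, and
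\[
\dim\Sh(J\pi)\le\dim\Hom(J\beta,\alpha^\dagger)=\dim\Hom(\beta,\alpha^\dagger\times1_r).
\]
This is at most one, because $\alpha^\dagger\times1_r$ has irreducible socle \cite{LM}.
\end{proof}

\subsection{Proof of the geometric statement}\label{sec:geom}
For $x\in M_{2n}$ consider the $F$-algebra
\[
E(x)=\{(\phi,\phi')\in\mathfrak s\times\mathfrak s\mid\phi x=x\phi'\}.
\]

\begin{lemma}\label{lem:lie}
Let $x$ be admissible and $(\phi,\phi')\in E(x)$. If $\phi^2=\phi'^2=0$, or if $\operatorname{char}F=0$, then $\lambda(\phi)=\lambda(\phi')$.
\end{lemma}

\begin{proof}
If $\phi=\smat pq0p$ has square zero, then $p^2=0$ and $pq=-qp$, so $(pq)^2=0$. Hence
\[
\Lambda(1+t\phi)=t\tr q-t^2\tr(pq)=t\lambda(\phi)
\]
for all $t\in F$. The same holds for $\phi'$, and the first case follows.

In characteristic zero use the Jordan decomposition in $E(x)$. For nilpotent elements use $\Lambda(\exp t\phi)=t\lambda(\phi)$. A semisimple element is a linear combination of idempotents over $\overline F$, and $\lambda$ vanishes on idempotents. Indeed, $p^2=p$ and $q=pq+qp$ give $pqp=0$ and $\tr q=2\tr(pqp)=0$.
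\end{proof}

Let $M^\circ\subset M_{2n}$ be the set of matrices with invertible bottom left block. Each of them is uniquely of the form
\begin{equation}\label{eq:cell}
\smat1q01\,w(b)\,s,\qquad q,b\in M_n,\quad s\in S,
\end{equation}
and $q,b,s$ are regular functions on $M^\circ$.

\begin{proof}[Proof of Proposition \ref{prop:geom} for invertible $x$]
Put $V=D^{2n}$, $e_1=e$ and $e_2=xex^{-1}$. This identifies $S\backslash G_{2n}/S$ with the isomorphism classes of $2n$-dimensional triples $(V,e_1,e_2)$ with $\ker e_i=\operatorname{im}e_i$. The identification respects direct sums, so we may assume that the triple is indecomposable.

Put $y_1=\bar e$ and $y_2=x\bar ex^{-1}$, so that $y_ie_i+e_iy_i=1$. By Lemma \ref{lem:lie},
\begin{equation}\label{eq:adm}
\tr(\phi(y_1-y_2))=0\quad\text{if $\phi^2=0$ and $\phi$ commutes with $e_1$ and $e_2$.}
\end{equation}
The operator $z=e_1e_2+e_2e_1$ commutes with $e_1$ and $e_2$, so it is invertible or nilpotent. If it is invertible, then $\ker e_1\cap\ker e_2=0$. This says that $x\in M^\circ$, and \eqref{eq:cell} finishes the proof.

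Let $z$ be nilpotent. Since $e_1z^j=e_1(e_2e_1)^j$, all long words in $e_1,e_2$ vanish. Let $k\ge1$ be the largest length of a non-zero word.

\smallskip\noindent\textbf{Step 1: $(e_1-e_2)^k=0$.}
Define $e_j$ for all $j$ by $e_{j+2}=e_j$, and put
\[
\alpha_j=e_{k+1}\cdots e_{j+1},\qquad\beta_j=e_j\cdots e_1\qquad(0\le j\le k+1).
\]
Then $\alpha_0=\beta_{k+1}=0$, and the two alternating words of length $k$ are $\alpha_1$ and $\beta_k$. So $(e_1-e_2)^k=\pm\zeta$, where $\zeta=\alpha_1+(-1)^k\beta_k$. Both \eqref{eq:adm} and our claim are symmetric in the two indices, so we may assume that $\beta_k\ne0$.

For $\theta\in\End_D(V)$ put $\phi=\sum_{j=1}^k\beta_j\theta\alpha_j$. It commutes with $e_1$ and $e_2$, because
\[
e_i\phi=\sum_{\substack{2\le j\le k\\ j\equiv i\ (2)}}\beta_j\theta\alpha_{j-1}=\phi e_i.
\]
If $1\le j\le k+1$ and $j\equiv i\pmod2$, then
\[
\alpha_jy_i\beta_j+\alpha_{j-1}y_i\beta_{j-1}=\alpha_j(y_ie_i+e_iy_i)\beta_{j-1}=\alpha_j\beta_{j-1}.
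\]
The right side is $\alpha_1$ for $j=1$, is $\beta_k$ for $j=k+1$, and is zero otherwise. Summing gives $\sum_{j=1}^k\alpha_j(y_1-y_2)\beta_j=\zeta$. Therefore
\begin{equation}\label{eq:trace}
\tr(\phi(y_1-y_2))=\tr(\theta\zeta).
\end{equation}

Suppose that $\zeta\ne0$. Choose $v$ with $\zeta v\ne0$ and $\beta_kv\ne0$. The vector $\zeta v$ is killed by $e_1$ and $e_2$. No non-zero $D$-linear combination of $\beta_1v,\dots,\beta_{k-1}v$ has this property: if $j$ is the least index that occurs, then $e_k\cdots e_{j+1}$ sends the combination to a non-zero multiple of $\beta_kv$. So there is a $D$-linear map $\mu:V\to D$ with
\[
\mu(\beta_lv)=0\quad(1\le l<k),\qquad\tr\mu(\zeta v)\ne0.
\]
Take $\theta(v')=v\,\mu(v')$. For $1\le i,j\le k$, the word $\alpha_i\beta_j$ is either zero or equal to some $\beta_l$ with $l\ge1$ and $l\equiv k+1\pmod2$. Words of length greater than $k$ vanish, so $\theta\alpha_i\beta_j\theta=0$ in all cases. Thus $\phi^2=0$, and \eqref{eq:trace} contradicts \eqref{eq:adm}.

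\smallskip\noindent\textbf{Step 2: identification of the triple.}
By Step 1, $V$ is a module over $B\otimes_FD^{\rm op}$, where
\[
B=F\langle e_1,e_2\rangle/\bigl(e_1^2,\ e_2^2,\ (e_1-e_2)^k\bigr).
\]
The alternating words of length less than $k$, together with $\beta_k$, form a basis of $B$. So $\dim B=2k$, and the socle of $B$ is $F\beta_k$. The coefficient of $\beta_k$ in a product is a non-degenerate form. Hence $B$ and $B\otimes D^{\rm op}$ are Frobenius algebras, and in particular self-injective.

A vector not killed by $\beta_k$ generates a free submodule, which is therefore a direct summand. Since $V$ is indecomposable, it is free of rank one.

Now let $\nu$ be a nilpotent Jordan block of size $k$. For the triple attached to $u(\nu)$,
\[
e_1-e_2=\mat\nu00\nu\mat10\nu{-1}.
\]
The two factors commute and the second is invertible. So $(e_1-e_2)^k=0$ and $e_1(e_1-e_2)^{k-1}\ne0$. This triple is thus a module of dimension $2k$ over $D$ on which $\beta_k$ is non-zero. It too is free of rank one, and hence $x\in Su(\nu)S$.
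\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:geom} in characteristic zero]
By Lemma \ref{lem:lie} and linear algebra, there is $\xi\in M_{2n}$ such that
\begin{equation}\label{eq:xi}
\lambda(\phi)-\lambda(\phi')=\tr\bigl(\xi(\phi x-x\phi')\bigr)\quad\text{for all }\phi,\phi'\in\mathfrak s.
\end{equation}
In terms of $y=\xi x$ and $y'=x\xi$, this condition says that $ye+ey=1$ and $y'e+ey'=1$. With $t$ a central indeterminate, it follows that
\begin{equation}\label{eq:pencil}
(x-t\,exe)(y-te)=(y'-te)(x-t\,exe).
\end{equation}
Indeed, both sides equal $xy-t(xe+ex-exye)$.

Let $K$ be the kernel of $x-t\,exe$ on $D^{2n}[t]$. It is a free $F[t]$-module of finite rank, and \eqref{eq:pencil} shows that it is stable under $y-te$. For $v\in K$, the vector $yv=t\,\xi exe\,v$ is divisible by $t$. Hence $(y-te)K\subset tK$. Squaring gives $(y^2-t)K\subset t^2K$. So $y^2$ preserves $K$, and its trace on $K$ is congruent to $t\cdot\rank K$ modulo $t^2$. But $y^2$ satisfies a non-zero polynomial over $F$, so this trace is constant. Therefore $K=0$.

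It follows that $A_t(x):=x-t\,exe$ is invertible for some $t\in F$. The map $A_t$ has inverse $A_{-t}$ and commutes with direct sums and with the action of $S\times S$. In particular it preserves admissibility. By the invertible case we may assume that $A_t(x)=u(\nu)\oplus w(b)$. Then
\[
x=\mat1{t\nu}\nu1\oplus w(b+t).
\]
The first summand is admissible and invertible. We apply the invertible case to it once more.
\end{proof}

\subsection{Passing to the top left block}\label{sec:transpose}
We start the proof of Proposition \ref{prop:transpose}. Let $G=G_{n+m}$ and $H=H_{n,m}$. After twisting $\pi$ we may assume that $\chi=1$. Then $H=S\ltimes R$, where $R=\left\{\smat{1_{2n}}{*}{0}{*}\right\}$, and $\psi$ is trivial on $R$. Take $\kappa=1$ and
\[
\tau(g)=ag^*a,\qquad a=\diag\left(\smat0{1_n}{1_n}0,1_r\right).
\]
The same formula with $r=0$ defines $\tau$ on $M_{2n}$. It preserves $S$ and $\psi|_S$, and
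\begin{equation}\label{eq:tau}
\tau(u(\nu)\oplus w(b))=u(\nu^*)\oplus w(b^*).
\end{equation}
Since $\psi^{-1}$ is a character of the same kind as $\psi$, Corollary \ref{cor:GK} reduces us to checking the hypothesis of Theorem \ref{thm:GK}.

Let $C(g)$ be the top left $2n\times2n$ block of $g$. The map $C$ commutes with $\tau$ and with the action of $S\times S$.

\begin{lemma}\label{lem:block}
The map $C$ is a submersion of $G$ onto $X=\{x\in M_{2n}\mid\dim\ker x\le r\}$. Its fibres are the double cosets $\tau(R)gR$.
\end{lemma}

\begin{proof}
It is the restriction of a linear surjection to an open set, and it is constant on these cosets. Multiplying on both sides by $G_{2n}$, which normalizes $R$ and $\tau(R)$, we may assume that $C(g)=\diag(1_{2n-j},0_j)$. Invertibility of $g$ forces $j\le r$. Row operations from $\tau(R)$ and column operations from $R$ then bring $g$ to $\diag\left(1_{2n-j},\smat0{1_j}{1_j}0,1_{r-j}\right)$.
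\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:transpose} for non-Archimedean $F$]
We apply Lemma \ref{lem:orbits}. By Lemma \ref{lem:block}, it is enough to verify (a) or (b) for the cosets $SxS$ in $X$. A non-admissible coset satisfies (a). An admissible one contains some $x=u(\nu)\oplus w(b)$. By \eqref{eq:tau}, $\tau(x)=d(p)xd(p)^{-1}$ for some $p\in G_n$, which gives (b).
\end{proof}

\subsection{The Archimedean case}\label{sec:arch}
Let $F$ be Archimedean. We identify $M_k$ with its real dual by the form $\re\tr(xy)$. We first treat the open cell $M^\circ$ and then its complement.

\begin{lemma}\label{lem:conj}
Every conjugation-invariant generalized function on $\Omega=\{b\in M_n\mid\dim\ker b\le r\}$ is invariant under $b\mapsto b^*$.
\end{lemma}

\begin{proof}
Otherwise there is a non-zero $T$ which transforms under $\Gamma=G_n\rtimes\mathbb Z/2$ by the sign character $\theta$. We use the notation of Subsection \ref{sec:symbols}.

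By the Jordan type of $b$ we mean the multiset of partitions attached to its distinct eigenvalues in $M_n\otimes_F\mathbb C$. It is locally constant on a dense open subset of $Z$. Let $b(t)$ be a smooth curve in this subset with $b(0)=b$. Its eigenvalues $c_i(t)$ and spectral projections $P_i(t)$ are smooth near $t=0$. The curve $b(t)-\sum_i(c_i(t)-c_i(0))P_i(t)$ stays in the complex conjugacy class of $b$. Writing $b_s$ for the semisimple part of $b$, we obtain
\[
[M_n,b]\subset T_bZ\subset[M_n,b]+F[b_s].
\]
Let $\mathfrak z$ be the centralizer of $b$. Taking orthogonal complements gives $\mathfrak z\cap F[b_s]^\perp\subset N_b^*\subset\mathfrak z$. The trace form is non-degenerate on $F[b_s]$, so $\mathfrak z=N_b^*+F[b]$.

The space $\mathfrak z$ contains a regular element, that is, an $\eta$ whose centralizer is $F[\eta]$. Over $\mathbb C$ one obtains such an element by adding generic scalars to the Jordan blocks of $b$, and regularity is a Zariski open condition. Hence there is $c\in F[b]$ such that $\eta=\xi+c$ is regular for a dense set of $\xi\in N_b^*$.

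For such $\xi$, both $b$ and $\xi$ lie in $F[\eta]$. An element $g$ with $g\eta^*g^{-1}=\eta$ therefore satisfies $gb^*g^{-1}=b$ and $g\xi^*g^{-1}=\xi$. So each point of a dense subset of $N^*$ is fixed by an element with $\theta=-1$. This contradicts Lemma \ref{lem:symbol}(ii).
\end{proof}

By Lemma \ref{lem:block}, an equivariant generalized function on $G$ has the form $T\circ C$, where $T$ is a generalized function on $X$ with $T(sxs')=\psi(ss')T(x)$ for $s,s'\in S$. Let $\square$ be the Casimir operator of $G$ for the form $\re\tr(xy)$.

\begin{lemma}\label{lem:casimir}
If $T$ vanishes on $X\cap M^\circ$ and $(\square-c)(T\circ C)=0$ for some $c\in\mathbb C$, then $T=0$.
\end{lemma}

\begin{proof}
Suppose that $T\ne0$, and apply Subsection \ref{sec:symbols} with $\Gamma=S\times S$. Fix $t_0\in F$ with $\psi_0(t_0)\ne1$. By rescaling logarithms, the non-admissible points are exactly those fixed by a unipotent pair $(s,s')$ with $\Lambda(s)-\Lambda(s')=t_0$. They form a semi-algebraic set, which meets $\supp T$ in a negligible set by Lemma \ref{lem:symbol}(i). The points of $Z$ at which admissibility or $\dim E(x)$ fails to be locally constant also form a negligible set.

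Hence there is $x\in Z\cap\supp T$ with a neighbourhood in $Z$ consisting of admissible points, over which the spaces $E(\cdot)$ form a vector bundle. By Proposition \ref{prop:geom} we may take $x=u(\nu)\oplus w(b)$. The first summand is present, since $x\notin M^\circ$. The matrix $\xi=\bar e\oplus1$ satisfies \eqref{eq:xi}, because $x\xi=\xi x=\bar e\oplus w(b)$.

We claim that for each $(\phi,\phi')\in E(x)$, the matrix $\eta=\xi\phi-\phi'\xi$ is conormal to $Z$ at $x$. Extend $(\phi,\phi')$ to a local section of the bundle and differentiate along a curve in $Z$. This gives
\[
(\dot\phi x-x\dot\phi')+(\phi\dot x-\dot x\phi')=0.
\]
Lemma \ref{lem:lie} holds along the curve, so $\lambda(\dot\phi)=\lambda(\dot\phi')$. By \eqref{eq:xi} the first bracket pairs to zero with $\xi$. Hence $\tr(\eta\dot x)=0$, as claimed.

Let $q=\diag(1,-1,1,\dots)$, of the size of $\nu$, so that $q\nu=-\nu q$. Then
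\[
\phi=\mat{-\frac12q\nu}q0{-\frac12q\nu}\oplus0,\qquad\phi'=\mat{\frac12q\nu}q0{\frac12q\nu}\oplus0
\]
define an element of $E(x)$. For this element
\[
x\eta=[x\xi,\phi]=\diag(-q,q)\oplus0,\qquad\text{so}\qquad\re\tr((x\eta)^2)>0.
\]

Let $g\in C^{-1}(x)$. The covector $\widehat\eta=\diag(\eta,0_r)$ is conormal to $C^{-1}(Z)$ at $g$. The principal symbol of $\square$ on it is $\re\tr((g\widehat\eta)^2)=\re\tr((x\eta)^2)\ne0$. So near $g$, the support of $T\circ C$ lies in a non-characteristic hypersurface $\{v=0\}$. There we can write $T\circ C=\sum_{j\le k}T_j\delta^{(j)}(v)$ with $T_k\ne0$. The coefficient of $\delta^{(k+2)}(v)$ in $(\square-c)(T\circ C)$ is $T_k$ times a nowhere vanishing function. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:transpose} for Archimedean $F$]
Let $T\circ C$ be an equivariant eigenvector of $\square$. By \eqref{eq:cell}, the map $(s,b,s')\mapsto s\,w(b)\,s'$ is a surjective submersion $S\times\Omega\times S\to X\cap M^\circ$. The pullback of $T$ has the form $\psi(ss')T_0(b)$. Since $d(p)w(b)d(p)^{-1}=w(pbp^{-1})$, the generalized function $T_0$ is conjugation-invariant. By \eqref{eq:tau}, the pullback of $T\circ\tau$ is $\psi(ss')T_0(b^*)$. So Lemma \ref{lem:conj} shows that $T-T\circ\tau$ vanishes on $X\cap M^\circ$. As $\tau$ commutes with $\square$, Lemma \ref{lem:casimir} gives $T=T\circ\tau$.
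\end{proof}

\subsection{Deduction of Theorem \ref{thm:prod}}\label{sec:prod}
Let $\Delta P<G_n\times G_{n+r}$ consist of the pairs $\left(p,\smat p*0*\right)$. By Frobenius reciprocity, $\Hom(\pi,\sigma\times\chi)$ embeds in the space of functionals on $\widetilde\sigma\widehat\otimes\pi$ which transform under $\Delta P$ by a certain character. That character extends to $G_n\times G_{n+r}$, so after twisting we may assume it is trivial.

Let $\tau(p,g)=(p^*,g^*)$, and let $T$ be left $\tau(\Delta P)$-invariant and right $\Delta P$-invariant. Let $x$ be the top left $n\times n$ block of $g$. Lemma \ref{lem:block} holds for this block with the same proof. Hence $T(p,g)=T_0(xp^{-1})$ with $T_0$ conjugation-invariant on $\Omega$. By Lemma \ref{lem:conj},
\[
T(p^*,g^*)=T_0((p^{-1}x)^*)=T_0(p^{-1}x)=T(p,g).
\]
Now apply Corollary \ref{cor:GK}.\qed

\subsection{Proof of Proposition \ref{prop:even}}\label{sec:even}
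Twisting $\pi$ by a character $\mu$ replaces $\omega$ by $\omega\mu^2$, so we may assume that $\omega$ is unitary. We apply Subsection \ref{sec:GK} with
\[
G=G_{2n},\quad H=S,\quad\kappa=\omega,\quad\tau(g)=\epsilon g^{-1}\epsilon,\quad\epsilon=\diag(1_n,-1_n).
\]
Then $H'=S$ and $\psi'=\psi$. Non-admissible cosets satisfy condition (a) of Lemma \ref{lem:orbits}. For invertible $x=u(\nu)\oplus w(b)$ we have
\[
\tau(x)=d(\diag(1,-b^{-1}))\,x,\qquad\omega(x)=\omega(-b).
\]
So admissible cosets satisfy (b), by Proposition \ref{prop:geom}. Theorem \ref{thm:GK} now gives:
\begin{enumerate}
\item[($*$)] If $\Sh(\pi)\ne0$ and $\Hom_S(\widetilde\pi,\psi^{-1})\ne0$, then $\dim\Sh(\pi)=1$ and $\pi\cong\pi^\dagger$.
\end{enumerate}
Conjugation by $\epsilon$ identifies $\Hom_S(\widetilde\pi,\psi^{-1})$ with $\Sh(\pi^\dagger)$. It therefore remains to show that $\Sh(\pi)\ne0$ implies $\pi\cong\pi^\dagger$.

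\smallskip\noindent\textbf{Step 1: square-integrable representations.}
Let $\pi$ be essentially square-integrable with $\Sh(\pi)\ne0$. Its central character is unitary, so $\widetilde\pi$ is the complex conjugate of $\pi$. Hence ($*$) applies, and $\pi\cong\pi^\dagger$.

\smallskip\noindent\textbf{Step 2: cuspidal supports.}
If $\pi$ is irreducible and $\Sh(\pi)\ne0$, then its cuspidal support is $\dagger$-stable. For cuspidal $\pi$ this is Step 1. Otherwise $\pi$ is a quotient of $\pi_1\times\pi_2$ with $\pi_i$ irreducible of smaller degree. By Lemma \ref{lem:mackey}, Jacquet modules of $\pi_1$ and $\pi_2$ have irreducible subquotients $\sigma_1\otimes\rho$ and $\rho^\dagger\otimes\sigma_2$ with $\Sh(\sigma_i)\ne0$. The claim follows by induction on the degree.

\smallskip\noindent\textbf{Step 3: standard modules.}
We recall the classification of $\Irr(G_k)$, which holds in every characteristic \cite{Tad,MS,LM}. The exponent of a cuspidal $\rho$ is the real number $t$ for which $\rho\otimes|\cdot|^{-t}$ is unitary.
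\begin{itemize}
\item The essentially square-integrable representations $L(\Delta)$ are indexed by segments $\Delta$ of cuspidal representations. The non-zero modules $\Jac_{a,b}L(\Delta)$ are the $L(\Delta^+)\otimes L(\Delta^-)$, where $\Delta$ is cut into an upper part $\Delta^+$ and a lower part $\Delta^-$.
\item The irreducible representations $L(\mathfrak m)$ are indexed by multisets $\mathfrak m=\{\Delta_1,\dots,\Delta_l\}$ of segments, and $L(\mathfrak m)^\dagger=L(\mathfrak m^\dagger)$.
\item Let $t_i$ be the largest exponent in $\Delta_i$. If $t_1\ge\dots\ge t_l$, then $L(\mathfrak m)$ is a quotient of $\Pi=L(\Delta_1)\times\dots\times L(\Delta_l)$.
\end{itemize}

We show by induction on $l$ that $\Sh(\Pi)\ne0$ implies $\mathfrak m=\mathfrak m^\dagger$. Apply Lemma \ref{lem:mackey} to $L(\Delta_1)$ and the product of the other factors, and then apply the geometric lemma to that product. We obtain cuts $\Delta_i=\Delta_i^+\sqcup\Delta_i^-$ such that
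\begin{gather*}
\Sh(L(\Delta_1^+))\ne0,\qquad\Sh\bigl(L(\Delta_2^-)\times\dots\times L(\Delta_l^-)\bigr)\ne0,\\
L(\Delta_1^-)\hookrightarrow L(\Delta_2^+)^\dagger\times\dots\times L(\Delta_l^+)^\dagger.
\end{gather*}
By Step 1 and Frobenius reciprocity, $\Delta_1$ is the union, from top to bottom, of $(\Delta_1^+)^\dagger,\dots,(\Delta_l^+)^\dagger$. The least exponent of a non-empty $(\Delta_i^+)^\dagger$ is $-t_i$, and these numbers do not decrease with $i$. So exactly one $\Delta_i^+$ is non-empty, and it equals $\Delta_1^\dagger$.

The least exponent of $\Delta_1^\dagger$ is $-t_1$. By Step 2 this is the least exponent in the cuspidal support of $\Pi$. Hence $\Delta_i^-$ is empty and $\Delta_i=\Delta_1^\dagger$, possibly with $i=1$. The product of the $L(\Delta_j)$ with $j\notin\{1,i\}$ has a non-zero Shalika functional, and the induction hypothesis finishes the proof.\qed

\subsection{Proof of Proposition \ref{prop:iwahori}}\label{sec:iwahori}
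We show that the problem does not change when $D$ is replaced by a commutative field with the same residue field.

Let $\mathcal O$ be the maximal order of $D$, $\varpi$ a uniformizer and $q_D=|\mathcal O/\varpi\mathcal O|$. Let $c$ be the least integer such that $\psi_0\circ\tr$ is trivial on $\varpi^c\mathcal O$. Let $I$ be the standard Iwahori subgroup of $G=G_{n+m}$. Let $W$ be the group of monomial matrices with non-zero entries in $\varpi^{\mathbb Z}$; as an abstract group it does not depend on $D$. Let $s_k$, for $1\le k<n+m$, be the simple transpositions.

The Hecke algebra $\mathcal H=C_c(I\backslash G/I)$ depends only on $q_D$, by the Iwahori--Matsumoto presentation. It is generated by the characteristic functions of the groups $K_k=I\cup Is_kI$ and of the cosets $\rho I$, where $\rho\in W$ normalizes $I$. By \cite{Bor}, $\pi\mapsto\pi^I$ is a bijection from irreducible representations with $\pi^I\ne0$ to simple $\mathcal H$-modules. For such $\pi$, and $H=H_{n,m}$,
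\begin{equation}\label{eq:borel}
\Hom_H(\pi,\psi)\cong\Hom_{\mathcal H}(\pi^I,\mathcal M),\qquad\mathcal M=(\Ind_H^G\psi)^I.
\end{equation}

\begin{lemma}\label{lem:hecke}
For fixed $n,m$ and unramified $\omega,\chi$, the $\mathcal H$-module $\mathcal M$ depends only on $q_D$, $c$, $\omega(\varpi)$ and $\chi(\varpi)$.
\end{lemma}

\begin{proof}
Let $P=LU$ be the standard parabolic subgroup of type $(n,n,r)$, so that $H=H_0U$ with $H_0=H\cap L$. The cosets in $P\backslash G/I$ are represented by permutation matrices $w$, modulo those in $L$. The image of $P\cap wIw^{-1}$ in $L$ is a product $I_1\times I_2\times I_3$ of Iwahori subgroups. Hence
\[
H\backslash PwI/I\cong H_0\backslash L/(I_1\times I_2\times I_3)\cong I_2\backslash G_n/I_1.
\]
The affine Bruhat decomposition of $G_n$ now shows that $(W\cap H)\backslash W\to H\backslash G/I$ is a bijection.

For $w\in W$, the group $wIw^{-1}$ is the unit group of an order $\{x\mid x_{ij}\in\varpi^{v_{ij}(w)}\mathcal O\}$. The integers $v_{ij}(w)$ do not depend on $D$, and $v_{ij}+v_{ji}=1$ for $i\ne j$. As $\omega$ and $\chi$ are unramified, $\psi$ is trivial on $H\cap wIw^{-1}$ exactly when $v_{i,n+i}(w)\ge c$ for all $i\le n$. Restriction therefore identifies $\mathcal M$ with the space of functions $f$ on $W$ which are supported on these elements and transform by $\psi$ under $W\cap H$. This space depends only on the listed data.

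The generators $\rho I$ act by right translation. To compute the action of $K_k$, write $x_{ij}(a)=1+aE_{ij}$. The cosets in $K_k/I$ are represented by $s_k$ and by the $x_{k+1,k}(a)$ with $a\in\mathcal O/\varpi\mathcal O$. Suppose that conjugation by $w$ takes the position $(k+1,k)$ to $(i,j)$, and put $v=v_{ij}(w)$. Then
\begin{equation}\label{eq:hecke}
\sum_{g\in K_k/I}f(wg)=f(ws_k)+\sum_{a\in\varpi^{v-1}\mathcal O/\varpi^v\mathcal O}f(x_{ij}(a)w).
\end{equation}
The left side is unchanged if $w$ is replaced by $ws_k$. This replacement exchanges $i$ and $j$, changes $v$ to $2-v$, and fixes $v_{i'j'}$ whenever $\{i',j'\}\ne\{i,j\}$. We distinguish two cases, according to the blocks of $L$.

Suppose that $i,j$ lie in different blocks, or both in the third block. We may assume that $i<j$, so that $x_{ij}(a)\in H$. The last sum in \eqref{eq:hecke} is then zero if $i\le n$, $j=n+i$ and $v\le c$. Otherwise it is $q_Df(w)$.

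Suppose that $i,j$ both lie in the first block, or both in the second. Let $i',j'$ be the corresponding indices in the other of these two blocks. If $v_{i'j'}(w)\ge v$, then $v_{j'i'}(ws_k)\le1-v<2-v$. So we may assume that $v_{i'j'}(w)<v$. Then $x_{i'j'}(a)\in wIw^{-1}$, while $x_{ij}(a)x_{i'j'}(a)$ lies in the kernel of $\psi$ on $H$. Hence
\[
f(x_{ij}(a)w)=f(x_{ij}(a)x_{i'j'}(a)w)=f(w),
\]
and the last sum in \eqref{eq:hecke} is $q_Df(w)$.

In both cases the formula depends only on $q_D$ and $c$.
\end{proof}

Choose a local field $F'$ of characteristic zero with residue field of order $q_D$. Choose an additive character and unramified characters of $F'^\times$ which give the same values of $c$, $\omega(\varpi)$ and $\chi(\varpi)$. By Lemma \ref{lem:hecke} and \eqref{eq:borel}, the multiplicity of $\pi$ equals that of an irreducible representation of $\GL_{n+m}(F')$. This is at most one by Proposition \ref{prop:transpose}. Proposition \ref{prop:iwahori}, and with it Theorem \ref{thm:main}, is proved.\qed

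\section{Proof of Theorem \ref{thm:false}}\label{sec:false}
In this section $F$ is a finite or local field. For finite $F$, absolute values and modular characters are trivial. Let $G$ be a split group, $N$ its standard maximal unipotent subgroup, $Q=MV$ a standard parabolic subgroup and $Z_M$ the center of $M$. Let $\psi$ be a character of $Z_MN$ which is trivial on $V$ and is a Whittaker character on $N\cap M$.

\begin{lemma}\label{lem:two}
Let $\rho_1,\rho_2$ be non-isomorphic irreducible $\psi$-generic representations of $M$ with central character $\delta_Q^{-1/2}\psi|_{Z_M}$. If their normalized inductions to $G$ are isomorphic, then $(G,Z_MN,\psi)$ is not a twisted Gelfand pair.
\end{lemma}

\begin{proof}
Let $\pi$ be an irreducible subrepresentation of the common induced representation. Evaluation at the identity, followed by a Whittaker functional of $\rho_i$, gives $\ell_i\in\Hom_{Z_MN}(\pi,\psi)$. The functions $g\mapsto\ell_i(\pi(g)v)$ on $M$ form a non-zero subspace of the Whittaker model of $\delta_Q^{1/2}\rho_i$. The two models intersect trivially, so $\ell_1$ and $\ell_2$ are linearly independent.
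\end{proof}

\subsection{The group $\GL_4$}
Take $P=P_{3,1}=LU$, so that $U\cong F^3$, and take $M=\GL_2\times\GL_2$. Put
\[
H_0=\{\diag(h,h_{33})\mid h\in H_{1,2}\}<L=\GL_3\times\GL_1.
\]
Then $H_0U=Z_MN$. On this group define
\[
\psi(g)=\delta_Q^{1/2}(g)\,\psi_0(g_{12}/g_{11}+g_{34}/g_{33}).
\]
Its restriction to $U$ is non-trivial, hence generic.

For $\sigma\otimes\mu\in\Irr(L)$, the space $\Hom_{H_0}(\sigma\otimes\mu,\psi)$ is a space of uneven Shalika functionals on $\sigma$. It has dimension at most one by Theorem \ref{thm:main}, or by \cite{Naor} if $F$ is finite. So $(L,H_0,\psi|_{H_0})$ is a twisted Gelfand pair.

Choose non-isomorphic irreducible generic representations $\sigma_1,\sigma_2$ of $\GL_2(F)$ with trivial central character. For local $F$ take two unitary principal series. For finite $F$ take the Steinberg representation and a cuspidal one. Then $\sigma_1\times\sigma_2\cong\sigma_2\times\sigma_1$. Lemma \ref{lem:two} applies to $\sigma_1\otimes\sigma_2$ and $\sigma_2\otimes\sigma_1$, which proves (i).

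\subsection{The group $\Sp_8$}
Let $\operatorname{char}F\ne2$, and define $\Sp_8$ by an antidiagonal form. Take the standard parabolic subgroups with Levi factors $L=\GL_1^3\times\SL_2$ and $M=\GL_4$. Put
\[
\psi(zu)=\psi_0(u_{12}+u_{23}+u_{34}),\qquad z\in Z_M,\ u\in N.
\]
The space $U/[U,U]$ is $F\oplus F\oplus F^2$, with coordinates $u_{12}$, $u_{23}$ and $(u_{34},u_{35})$. The group $L$ is transitive on the characters which are non-trivial on all three summands, so $\psi|_U$ is generic. Its stabilizer is
\[
H_0=\left\{\left(t,t,t,\smat t*0{t^{-1}}\right)\right\}.
\]
We have $H_0U=Z_MN$ and $\psi|_{H_0}=1$.

Consider an irreducible representation of $L$ with $\SL_2$-component $\rho$. By Frobenius reciprocity, its $H_0$-invariant functionals correspond to maps from $\rho$ to a principal series of $\SL_2(F)$. Such a principal series has no repeated composition factor. Hence $(L,H_0)$ is a Gelfand pair.

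Choose an irreducible generic representation $\sigma\not\cong\widetilde\sigma$ of $\GL_3(F)$ with trivial central character, as follows. For local $F$ take $\sigma=\eta\times\eta\times\eta^{-2}$, where $\eta=|\cdot|^{it}$ is unitary of infinite order. For $F=\mathbb F_q$ take the cuspidal representation attached to a regular character of $\mathbb F_{q^3}^\times/\mathbb F_q^\times$. It is not self-dual, because this group and the Galois group both have odd order.

In both cases $\sigma$ and $\widetilde\sigma$ induce isomorphic representations of $\Sp_6(F)$, since these come from Weyl-conjugate unitary data. Now put
\[
\rho_1=|\cdot|^{-10}\times\sigma,\qquad\rho_2=|\cdot|^{-10}\times\widetilde\sigma.
\]
These representations of $M$ are irreducible, generic and non-isomorphic. Their central character is $|\cdot|^{-10}=\delta_Q^{-1/2}|_{Z_M}$. By induction in stages they induce isomorphic representations of $\Sp_8(F)$. Lemma \ref{lem:two} now proves (ii).\qed

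\end{document}
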